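\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\bb}{\mathbf b}
\newcommand{\Z}{\mathbb Z}

\title[Scattering rule in the $D_4^{(3)}$-automaton]
{Scattering Rule in the $D_4^{(3)}$-Automaton from a Weyl Group Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yamada's scattering rule for the soliton cellular
automaton of type $D_4^{(3)}$, including the phase shift $2l_2+3H$ and the
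factorization of many-body scattering. A product of five simple reflections
fixes the vacuum and exchanges the two colors in each soliton. Together with
one Kashiwara operator, it turns every collision into a collision of the
one-color box-ball system. The only calculation special to $D_4^{(3)}$ is
the action of these reflections on a single soliton.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Box-ball systems and crystals}

In the box-ball system \cite{TS,TM} a block of $l$ balls travels as a
soliton. When it overtakes a block of $k<l$ balls, both survive, and each is
displaced by $2k$ sites. The time evolution can be written with isomorphisms
of crystals \cite{FOY,HHIKTT}, and in this form it extends to other affine
algebras \cite{HKT1}. Solitons then carry labels in the crystals of a
smaller affine algebra. For the non-exceptional series, a collision acts on
these labels by the combinatorial $R$ matrix \cite{FOY,HKOTY}.

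\subsection{The $D_4^{(3)}$ case}

Yamada \cite{Y} built an automaton from the $U'_q(D_4^{(3)})$-crystals $B_l$
of \cite{KMOY}. Its solitons are the words $3^{x_2}2^{x_1}$ in a background
of $1$'s, and they are labeled by elements $(x_1,x_2)$ of
$U'_q(A_1^{(1)})$-crystals. The main result of \cite{Y} is as follows.

\begin{itemize}
\item Under the time evolution $T_r$ with $r>l_2$, solitons $b_1,b_2$ of
lengths $l_1>l_2$ scatter by the combinatorial $R$ of type $A_1^{(1)}$, with
phase shift $2l_2+3H(b_1\ot b_2)$.
\item The scattering of several solitons is a product of these two-body maps.
\end{itemize}

The proof in \cite{Y} first determines the isomorphism
$B_r\ot B_1\simeq B_1\ot B_r$ by column insertion of type $G_2$. Following
\cite{HKOTY}, it then constructs a second transfer matrix $T_\natural$ from
a crystal with $29$ elements, evaluates it with a table of a second $R$
matrix, and applies the Yang--Baxter equation. Liu and Scrimshaw \cite{LS}
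gave another proof, which covers many types at once. Their deduction is
short, but it starts from the bijection between paths and rigged
configurations and from its invariance under $R$ (see \cite{S} for the
bijection in type $D_4^{(3)}$).

The proof below needs none of these tools. Its starting point is that a
crystal isomorphism commutes with the Weyl group operators $s_i$, and hence
with
\[
\sigma=s_0s_1s_0s_2s_1 .
\]
This operator fixes the vacuum and the empty carrier. We show that it changes
a soliton $3^y2^x$ into $3^x2^y$ and moves it $2x-y$ sites to the left. By
alternating $\sigma$ with powers of $\te_2$ we remove every letter $3$ from
the incoming state, which leaves the ordinary box-ball system. Both operators
are evaluated only long before and long after the collision, so the
intermediate states are never computed. We treat any number of solitons at
once, and we include a proof of the box-ball case.

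Several ideas come from earlier work. The use of $\te_2$ and the plan of
reducing to one color are taken from \cite{HKOTY,Y}. Weyl group operators
were applied to a carrier tensored with a path in \cite{HKT2}, in order to
factorize the time evolution, and they occur as symmetries of periodic
automata in \cite{KT,KTT}. Affine crystal symmetries are used to linearize
the skew RSK dynamics in \cite{IMS,IMSS}. What we add is the element
$\sigma$, its action on solitons (Lemma \ref{lem:key}), and the resulting
proof of the scattering rule.

\subsection{Plan of the paper}

Section \ref{sec:pre} lists the facts that we quote. Section \ref{sec:R}
contains two lemmas on $R$ matrices. The theorem is stated and proved in
Section \ref{sec:SCA}, and the one-color case is proved in Appendix
\ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Crystals}

We regard the Kashiwara operators $\te_i,\tf_i$ as mutually inverse partial
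maps. They change the weight by $\alpha_i$ and $-\alpha_i$. The numbers of
times they can be applied to $b$ are $\veps_i(b)$ and $\vphi_i(b)$, and
$\vphi_i(b)-\veps_i(b)=\langle h_i,\wt b\rangle$.

The \emph{$i$-signature} of $b$ is the word $-^{\veps_i(b)}+^{\vphi_i(b)}$.
For a tensor product, concatenate the signatures of the factors and
repeatedly cancel adjacent pairs $+-$, until a word $-^a+^b$ survives. Then
$\te_i$ acts on the factor containing the rightmost surviving $-$, and
$\tf_i$ on the factor containing the leftmost surviving $+$. In either case
that sign is flipped.

The \emph{Weyl group operator} $s_i$ \cite{K} reverses each $i$-string. Thus
it replaces the surviving word $-^a+^b$ by $-^b+^a$. It is an involution and
commutes with all crystal isomorphisms. We shall evaluate it only when $a=0$
or $b=0$, and then it flips every surviving sign.

\subsection{$U'_q(A_1^{(1)})$-crystal $\tilde B_l$}

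Let $\tilde B_l=\{(x_1,x_2)\in\Z_{\ge0}^2\mid x_1+x_2=l\}$ and
$\Aff(\tilde B_l)=\{z^\gamma b\mid \gamma\in\Z,\ b\in\tilde B_l\}$. We write
$\te$ for the operator $\te_1$ on tensor products of these crystals. It is
computed from the signature $-^{x_2}+^{x_1}$ of $z^\gamma(x_1,x_2)$, and it
does not change the powers of $z$.

For $b_1\ot b_2=(x_1,x_2)\ot(y_1,y_2)\in\tilde B_l\ot\tilde B_k$ put
\[
h=\min(x_1,y_2),\qquad h^*=\min(x_2,y_1),\qquad d=h-h^*.
\]
The crystal isomorphism $b_1\ot b_2\mapsto b_2'\ot b_1'$ and the energy
function are given by \cite{HHIKTT}
\begin{equation}\label{eq:A1}
b_2'=(y_1+d,\,y_2-d),\qquad b_1'=(x_1-d,\,x_2+d),\qquad H(b_1\ot b_2)=-h .
\end{equation}
Here $H$ is normalized as in \cite{Y}. The isomorphism commutes with $\te$,
and $H$ is invariant under $\te$.

\subsection{$U'_q(D_4^{(3)})$-crystal $B_r$}

We use the following facts from \cite{KMOY}. The elements of $B_r$ are the
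weakly increasing rows of length at most $r$ in the letters
$1\prec2\prec3\prec0\prec\bar3\prec\bar2\prec\bar1$, with at most one $0$.
Rows are written in parentheses, and the empty row is $\phi$. The weight of a
row is the sum of the weights of its letters, where
\[
\wt1=2\alpha_1+\alpha_2=-\alpha_0,\quad \wt2=\alpha_1+\alpha_2,\quad
\wt3=\alpha_1,\quad \wt0=0,\quad \wt\bar a=-\wt a .
\]
The rows $[n]=(1^{r-n}2^n)$ form a complete $1$-string
$[0]\to[1]\to\cdots\to[r]$. Put $u_r=[0]$. The arrows $\tf_i$ of $B_1$ are
\[
\begin{array}{llll}
i=0:& \bar1\to\phi\to1,& \bar3\to2,& \bar2\to3,\\
i=1:& 3\to0\to\bar3,& 1\to2,& \bar2\to\bar1,\\
i=2:& 2\to3,& \bar3\to\bar2,
\end{array}
\]
so the signatures of the letters are
\begin{equation}\label{eq:signs}
\begin{array}{c|cccccccc}
 &1&2&3&0&\bar3&\bar2&\bar1&\phi\\ \hline
i=0&--&-&-& &+&+&++&-+\\
i=1&+&-&++&-+&--&+&-& \\
i=2& &+&-& &+&-& &
\end{array}
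\end{equation}
A word without parentheses, such as $1^a3^y2^x$, denotes the tensor product
of its letters in $B_1$.

The automaton is defined by the crystal isomorphism
$\iota:B_r\ot B_1\to B_1\ot B_r$, which exists by \cite{KMN,KMOY}. We also
write $\iota$ for the isomorphism
$B_r^{\ot n}\ot B_1^{\ot L}\to B_1^{\ot L}\ot B_r^{\ot n}$ obtained by
iterating it.

\section{Combinatorial $R$ matrices}\label{sec:R}

\subsection{The letters $1$ and $2$}

These are the only values of $\iota$ that we need.

\begin{lemma}\label{lem:carrier}
We have
\[
\iota([n]\ot1)=\begin{cases}2\ot[n-1]&(n>0),\\ 1\ot[0]&(n=0),\end{cases}
\qquad
\iota([n]\ot2)=\begin{cases}1\ot[n+1]&(n<r),\\ 2\ot[r]&(n=r).\end{cases}
\]
\end{lemma}

\begin{proof}
The elements $[n]\ot a$ and $a\ot[n]$ with $a\in\{1,2\}$ are exactly those
whose weight has $\alpha_2$-coefficient $r+1$. Hence $\iota$ maps the former
onto the latter. In $B_r\ot B_1$ they form the two $1$-strings
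\[
[0]\ot1\to\cdots\to[r]\ot1\to[r]\ot2,\qquad [0]\ot2\to\cdots\to[r-1]\ot2,
\]
and in $B_1\ot B_r$ the two $1$-strings
\[
1\ot[0]\to2\ot[0]\to\cdots\to2\ot[r],\qquad 1\ot[1]\to\cdots\to1\ot[r].
\]
The isomorphism must match the strings of equal length.
\end{proof}

Read $2$ as a ball, $1$ as an empty box, and $[n]$ as a carrier of capacity
$r$ holding $n$ balls. The lemma is then the rule of \cite{TM}: the carrier
picks up a ball whenever it has room, and fills an empty box whenever it has
a ball.

\subsection{The two-body map}

For $l>k$ define
$R:\Aff(\tilde B_l)\ot\Aff(\tilde B_k)\to\Aff(\tilde B_k)\ot\Aff(\tilde B_l)$
by \eqref{eq:A1} and
\begin{equation}\label{eq:R}
R(z^{\gamma_1}b_1\ot z^{\gamma_2}b_2)
=z^{\gamma_2+\Delta}b_2'\ot z^{\gamma_1-\Delta}b_1',\qquad
\Delta=2k+3H(b_1\ot b_2).
\end{equation}
Let $\tau$ act on every factor of a tensor product by
\[
\tau\bigl(z^\gamma(x_1,x_2)\bigr)=z^{\gamma+2x_1-x_2}(x_2,x_1).
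\]

\begin{lemma}\label{lem:comm}
The map $R$ commutes with $\te$ and with $\tau$.
\end{lemma}

\begin{proof}
For $\te$ this was recalled after \eqref{eq:A1}. The map $\tau$ exchanges
$h$ and $h^*$, so $R\tau$ and $\tau R$ agree apart from the powers of $z$.
In the first factor their exponents are
\[
\gamma_2+(2y_1-y_2)+(2k-3h^*)\quad\text{and}\quad
\gamma_2+(2k-3h)+(2y_1-y_2+3d),
\]
which are equal. Both maps increase the sum of the two exponents by
$2(x_1+y_1)-(x_2+y_2)$, so they also agree in the second factor.
\end{proof}

\section{Soliton cellular automaton}\label{sec:SCA}

\subsection{States and time evolution}

Fix $r\ge1$. A \emph{state} is a sequence of elements of $B_1$, indexed by
the sites $\Z$, in which all but finitely many entries are $1$. The time
evolution $T_r$ places $u_r$ far to the left and moves it through the
sequence by $\iota$. The starting point does not matter, because
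$\iota(u_r\ot1)=1\ot u_r$. For the same reason, a long finite lattice as in
\cite{Y} gives the same evolution.

For states $p,p'$ we write $p\Rightarrow_n p'$ if
\begin{equation}\label{eq:evol}
\iota(u_r^{\ot n}\ot p)=p'\ot u_r^{\ot n}
\end{equation}
holds when $p$ and $p'$ are restricted to any sufficiently large finite
interval of sites. This says that $T_r^n(p)=p'$ and that each carrier returns
to $u_r$. If $p\Rightarrow_np'$ and $p'\Rightarrow_{n'}p''$, then
$p\Rightarrow_{n+n'}p''$.

\subsection{Solitons}

At time $t\in\Z$, the \emph{soliton} with label
$z^\gamma(x_1,x_2)\in\Aff(\tilde B_l)$ is the word $3^{x_2}2^{x_1}$ placed
with its last letter at the site $\min(r,l)\,t-\gamma$. We call $l$ its
length and $\gamma$ its phase. (In \cite{Y} the size of the lattice is added
to every phase.) For
\begin{equation}\label{eq:b}
\bb=z^{\gamma_1}b_1\ot\cdots\ot z^{\gamma_m}b_m
\in\Aff(\tilde B_{l_1})\ot\cdots\ot\Aff(\tilde B_{l_m}),
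\end{equation}
let $p_t(\bb)$ be the state with these $m$ solitons and with $1$ elsewhere.
It is defined when the solitons are disjoint and lie in the given order. We
call it \emph{incoming} if $l_1>\cdots>l_m\ge1$ and, for each $i<m$, at least
$l_i$ letters $1$ separate the $i$-th soliton from the next.

\begin{lemma}\label{lem:free}
If $p_s(\bb)$ is incoming and $t\le s$, then
$p_t(\bb)\Rightarrow_{s-t}p_s(\bb)$.
\end{lemma}

\begin{proof}
Put $v=\min(r,l)$. Lemma \ref{lem:carrier} gives
$\iota(u_r\ot2^l1^v)=1^v2^l\ot u_r$. Both $u_r$ and $1$ have empty
$2$-signature, so applying $\tf_2^{\,y}$ gives
$\iota(u_r\ot3^y2^{l-y}1^v)=1^v3^y2^{l-y}\ot u_r$. Hence
$p_t(\bb)\Rightarrow_1p_{t+1}(\bb)$ whenever $p_t(\bb)$ is incoming. The
gaps do not shrink as $t$ decreases, so this applies to every $t\le s$.
\end{proof}

Suppose $l_1>\cdots>l_m$. Let $S$ be any product of $\binom m2$ maps
\eqref{eq:R} that reverses the order of the lengths in \eqref{eq:b}, each map
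exchanging a factor with a shorter right neighbor. For $m=2$ we have $S=R$.

\begin{theorem}[Yamada \cite{Y}]\label{thm:main}
Let $m\ge2$, $l_1>\cdots>l_m\ge1$ and $r>l_2$. If $p_0(\bb)$ is incoming,
then
\[
T_r^t\bigl(p_0(\bb)\bigr)=p_t(S\bb)\qquad\text{for all sufficiently large }t .
\]
In particular, two solitons scatter by the combinatorial $R$ of type
$A_1^{(1)}$, and their outgoing phases $\gamma_1',\gamma_2'$ satisfy
\[
\gamma_2'-\gamma_2=\gamma_1-\gamma_1'=2l_2+3H(b_1\ot b_2).
\]
The scattering of $m$ solitons factorizes into two-body scatterings, and the
result does not depend on the choice of the product $S$.
\end{theorem}

We shall reduce the theorem to the following well-known property of the
box-ball system (see for instance \cite{FOY}). It is proved in Appendix
\ref{app}.

\begin{proposition}\label{prop:bbs}
Let $p$ be an incoming state with solitons $2^{l_1},\dots,2^{l_m}$, and let
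$r>l_2$, where $l_2=0$ if $m=1$. For large $t$ we have $p\Rightarrow_tp'$,
where $p'$ is obtained by moving each block $2^{l_i}$ to the right by
\begin{equation}\label{eq:disp}
D_i=\min(r,l_i)\,t+2\sum_{j>i}l_j-2(i-1)l_i .
\end{equation}
\end{proposition}

\subsection{Operator $\sigma$}

For an element $w$ of a tensor product of the crystals $B_1$ and $B_r$, put
\[
w_1=s_1w,\quad w_2=s_2w_1,\quad w_3=s_0w_2,\quad w_4=s_1w_3,\quad
\sigma w=s_0w_4 .
\]
We call $w$ \emph{admissible} if
\[
\veps_1(w)=\veps_2(w_1)=\vphi_0(w_2)=\veps_1(w_3)=\veps_0(w_4)=0 .
\]
In other words, only minus signs survive at the third step, and only plus
signs survive at the other four.

\begin{lemma}\label{lem:adm}
\textup{(1)} If $w$ and $w'$ are admissible, then so is $w\ot w'$, and
$\sigma(w\ot w')=\sigma w\ot\sigma w'$.

\textup{(2)} The elements $1\in B_1$ and $u_r\in B_r$ are admissible and
fixed by $\sigma$.
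\end{lemma}

\begin{proof}
(1) At each step the signs surviving in the two factors are all alike. So
nothing cancels between the factors, and the reflection acts on each factor
separately.

(2) By \eqref{eq:signs} the letter $1$ is admissible and runs through
$1,2,3,\bar2,\bar1,1$. The weights of the six letters $a\ne0,\phi$ are the
short roots of $G_2$. Hence the weights of $B_r$ lie in the hexagon with
vertices $r\wt a$, and $(a^r)$ is the only element of weight $r\wt a$. Since
$s_i$ acts linearly on weights, $s_i(a^r)=((s_ia)^r)$. A vertex is not
interior to any segment in the hexagon, so $(a^r)$ is an end of its
$i$-string. The sign of $\langle h_i,\wt a\rangle$ decides which end,
independently of $r$. Thus the assertion for $u_r$ follows from that for $1$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $x,y\ge0$, $a\ge2x$ and $b\ge y$. Then $w=1^a3^y2^x1^b$ is admissible, and
\[
\sigma w=1^{a'}3^x2^y1^{b'},\qquad a'=a-(2x-y),\quad b'=b+(2x-y).
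\]
\end{lemma}

\begin{proof}
Note that $a',b'\ge0$. The $1$-signature of $w$ is $+^{a+2y}-^x+^b$. Its $x$
minus signs cancel the $x$ plus signs before them, and $s_1$ flips the rest.
There are two cases, according to whether the cancellation uses up $3^y$.

\emph{The case $x\ge2y$.} Put $c=x-2y$. Then $w_1=2^{a-c}\,1^c\,3^y\,2^{x+b}$.
Its $2$-signature is $+^{a-c}-^y+^{x+b}$, and $a-c-y=a'+x\ge0$. So
$\veps_2(w_1)=0$ and
\[
w_2=3^{a'+x}\,2^y\,1^c\,3^{x+y+b}.
\]
All the $0$-signs of $w_2$ are minus. So $\vphi_0(w_2)=0$ and
\begin{equation}\label{eq:w3a}
w_3=\bar2^{\,a'+x}\,\bar3^{\,y}\,\bar1^{\,c}\,\bar2^{\,x+y+b}.
\end{equation}

\emph{The case $x<2y$.} Write $x=2q+e$ with $e\in\{0,1\}$, and put
$n=y-q-e\ge0$. Then $w_1=2^a\,\bar3^{\,n}\,0^e\,3^q\,2^{x+b}$. The letter $0$
is not affected by $s_2$ or $s_0$. Each of the letters $2,3,\bar3,\bar2$ has
one $2$-sign and one $0$-sign, and is determined by this pair. A $2$-arrow
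changes only the $2$-sign, and a $0$-arrow changes only the $0$-sign. Since
$a+n-q=a'+x\ge0$ and $q+x+b-n=b'\ge0$, we have
$\veps_2(w_1)=\vphi_0(w_2)=0$, and the two signatures change as follows:
\begin{align*}
s_2:&\quad +^{a+n}\,-^{q}\,+^{x+b}\ \longmapsto\ -^{a'+x}\,+^{q}\,-^{q+x+b},\\
s_0:&\quad -^{a}\,+^{n}\,-^{q+x+b}\ \longmapsto\ +^{a+n}\,-^{n}\,+^{b'}.
\end{align*}
Reading off the letters, we obtain
\begin{equation}\label{eq:w3b}
w_3=\bar2^{\,a'+x}\,\bar3^{\,q}\,0^e\,3^n\,\bar2^{\,b'}.
\end{equation}

In both \eqref{eq:w3a} and \eqref{eq:w3b} the $1$-signature is
$+^{a'+x}-^x$ followed by plus signs. Hence $\veps_1(w_3)=0$, and in both
cases
\[
w_4=\bar1^{\,a'}\,\bar2^{\,x}\,\bar3^{\,y}\,\bar1^{\,b'}.
\]
All the $0$-signs of $w_4$ are plus, and flipping them gives
$1^{a'}3^x2^y1^{b'}$.
\end{proof}

\begin{proposition}\label{prop:sym}
Let $\bb$ have lengths at most $l$, in any order, and suppose that all gaps
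between the solitons of $p_t(\bb)$ are at least $3l$. Let $(g,G)$ be
$(\tau,\sigma)$, or $(\te,\te_2)$ if $\te\bb$ is defined. Then for
$U=u_r^{\ot n}$, on any sufficiently large interval of sites,
\[
G\bigl(U\ot p_t(\bb)\bigr)=U\ot p_t(g\bb),\qquad
G\bigl(p_t(\bb)\ot U\bigr)=p_t(g\bb)\ot U .
\]
\end{proposition}

\begin{proof}
The $2$-signatures of $u_r$ and $1$ are empty, and that of $3^{x_2}2^{x_1}$
is $-^{x_2}+^{x_1}$. This proves the assertion for $\te$.

For $\tau$, cut $p_t(\bb)$ into single letters $1$ and one word
$1^{2l}3^{x_2}2^{x_1}1^l$ for each soliton. By Lemmas \ref{lem:adm} and
\ref{lem:key}, $\sigma$ acts separately on these pieces and on the copies of
$u_r$. It fixes $1$ and $u_r$. It replaces each soliton by $3^{x_1}2^{x_2}$
and moves it $2x_1-x_2$ sites to the left, which adds $2x_1-x_2$ to its phase.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Since $r>l_2$, the speeds $\min(r,l_i)$ strictly decrease with $i$. So for
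every $\bb$ as in \eqref{eq:b}, with arbitrary phases, the states
$p_{-t}(\bb)$ and $p_t(S\bb)$ are defined for large $t$, and their gaps tend
to infinity. We call $\bb$ \emph{good} if
\[
p_{-t}(\bb)\Rightarrow_{2t}p_t(S\bb)\qquad\text{for all sufficiently large }t .
\]
It suffices to show that every $\bb$ is good. Indeed, if $p_0(\bb)$ is
incoming, then $T_r^t(p_0(\bb))=T_r^{2t}(p_{-t}(\bb))$ by Lemma
\ref{lem:free}.

\emph{Step 1. If $b_i=(l_i,0)$ for all $i$, then $\bb$ is good.}
Here $h=h^*=0$ in every factor of $S$, and each pair of solitons is exchanged
once. So $S$ keeps the labels $(l_i,0)$ and adds $2(i-1)l_i-2\sum_{j>i}l_j$
to $\gamma_i$. Choose $s$ so that $p_{-s}(\bb)$ is incoming. For large $t$,
Lemma \ref{lem:free} and Proposition \ref{prop:bbs} give
\[
p_{-t}(\bb)\Rightarrow_{t-s}p_{-s}(\bb)\Rightarrow_{t+s}p_t(S\bb).
\]

\emph{Step 2. If $g\bb$ is good, where $g=\te$ or $\tau$, then $\bb$ is good.}
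Take $t$ large, put $U=u_r^{\ot2t}$, and restrict to a large interval. The
operator $G$ of Proposition \ref{prop:sym} commutes with $\iota$, and $g$
commutes with $S$ by Lemma \ref{lem:comm}. Therefore
\[
G\,\iota\bigl(U\ot p_{-t}(\bb)\bigr)
=\iota\bigl(U\ot p_{-t}(g\bb)\bigr)
=p_t(Sg\bb)\ot U
=G\bigl(p_t(S\bb)\ot U\bigr).
\]
Since $G$ is injective where it is defined, $\bb$ is good.

\emph{Step 3. The operators $\te$ and $\tau$ bring any $\bb$ to the form in
Step 1.}
Suppose that $b_i=(l_i,0)$ for all $i\le j$, where $0\le j<m$. The first $j$
factors of $\tau\bb$ have no plus sign. So every minus sign in its first
$j+1$ factors survives. Applying $\te$ to $\tau\bb$ as often as possible
flips all these signs, and then the first $j+1$ labels are of the form
$(l_i,0)$. We start from $j=0$ and repeat this $m$ times.

By Steps 1--3 every $\bb$ is good. \qed

\subsection{Example and remark}

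\begin{example}
Let $r=3$, and place $222\,1111\,33$ on the sites $1,\dots,9$. The left
column below reduces this state to one color:
\[
\begin{array}{ccc}
z^{-3}(3,0)\ot z^{-9}(0,2)&\longmapsto&z^{-11}(2,0)\ot z^{-1}(1,2)\\
\downarrow{\scriptstyle\tau}&&\downarrow{\scriptstyle\tau}\\
z^{3}(0,3)\ot z^{-11}(2,0)&\longmapsto&z^{-7}(0,2)\ot z^{-1}(2,1)\\
\downarrow{\scriptstyle\te^3}&&\downarrow{\scriptstyle\te^3}\\
z^{3}(3,0)\ot z^{-11}(2,0)&\longmapsto&z^{-7}(2,0)\ot z^{-1}(3,0)
\end{array}
\]
The bottom row is a box-ball collision with phase shift $4$. Going back up
the right column, we find the outgoing solitons $22$ and $332$ with phase
shift $-2$. This agrees with the evolution displayed in \cite[Section 4.3]{Y}.
\end{example}

\begin{remark}
The root system explains the choice of $\sigma$ and the factor $3$. Let
$\delta=\alpha_0+2\alpha_1+\alpha_2$ be the null root of $D_4^{(3)}$. The
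real roots orthogonal to the vacuum weight $\wt1$ are $\pm\alpha_2+3n\delta$
with $n\in\Z$. They form a system of type $A_1^{(1)}$ with simple roots
$\alpha_2$ and $3\delta-\alpha_2$, so its null root is $3\delta$. As an
element of the affine Weyl group, $\sigma$ exchanges these two simple roots.
\end{remark}

\appendix

\section{Proof of Proposition \ref{prop:bbs}}\label{app}

The argument is a form of the $10$-elimination \cite{YYT}; see \cite{KNTW}
for carriers of finite capacity.

A list of integers $c_1\le\cdots\le c_{2m}$, with repetitions allowed,
describes the state with balls on $(c_1,c_2]\cup\cdots\cup(c_{2m-1},c_{2m}]$.
Put $c_{2m+1}=\infty$. As the carrier enters $(c_j,c_{j+1}]$, let $n_j$ be
its free room if $j$ is odd, and its load if $j$ is even. By Lemma
\ref{lem:carrier} it changes exactly the first $d_j$ letters of this
interval, where
\begin{equation}\label{eq:toda}
n_1=r,\qquad d_j=\min(n_j,\,c_{j+1}-c_j),\qquad n_{j+1}=r-n_j+d_j .
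\end{equation}
The carrier ends empty, and the new state is described by the weakly
increasing list $c_j'=c_j+d_j$. Write $c_j(t)$ for the list after $t$ steps.
We need two properties of this evolution.

(a) \emph{Suppose that $0<k<r$ and that $\hat c_j=c_j-jk$ is weakly
increasing. Let $\hat c$ evolve with capacity $r-k$. Then
$c_j(t)=\hat c_j(t)+(j+t)k$.}
Indeed, adding $k$ to the capacity and to every difference $c_{j+1}-c_j$ in
\eqref{eq:toda} adds $k$ to every $n_j$ and $d_j$. The claim follows by
induction on $t$.

(b) \emph{A value that occurs at least twice in the list still does so after
one step.}
Let $c_j=c_{j+1}$, so that $d_j=0$ and $c_j'=c_j$. If $j>1$ and
$d_{j-1}=c_j-c_{j-1}$, then $c_{j-1}'=c_j$. Otherwise $j=1$ or
$d_{j-1}=n_{j-1}$. Then $n_j=r$, so $n_{j+1}=0$ and $c_{j+1}'=c_j$.

We now use induction on $m$. For $m=1$ we have $d_1=d_2=\min(r,l_1)$, as
required. Let $m>1$, let $c$ be the list of the ends of the blocks of $p$,
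and apply (a) with $k=l_m$. The last two entries of $\hat c$ have a common
value $a$. The state described by $\hat c$ is incoming, with $m-1$ blocks of
lengths $l_i-k$, and the induction hypothesis applies to it with capacity
$r-k$.

These blocks have distinct positive speeds. So for large $t$ they are
separated, in reverse order, and to the right of $a$. Their $2m-2$ ends must
occur in the list $\hat c(t)$, and by (b) the other two entries are $a,a$.
Regard this pair as an $m$-th block, of length zero, which has not moved.
Then for every $i\le m$ the $i$-th block of $\hat c$ has moved by
\[
\hat D_i=(\min(r,l_i)-k)\,t+2\sum_{i<j\le m}(l_j-k)-2(i-1)(l_i-k).
\]
Its ends have the indices $2i-1,\,2i$ at time $0$, and the indices
$2(m-i)+1,\,2(m-i)+2$ at time $t$. By (a), the corresponding block of $c(t)$
has length $l_i$ and has moved by
\[
\hat D_i+(2m-4i+2+t)\,k=D_i .
\]
This completes the induction. \qed

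\begin{thebibliography}{99}

\bibitem{FOY} K.~Fukuda, M.~Okado and Y.~Yamada,
\textit{Energy functions in box ball systems},
Int. J. Mod. Phys. A \textbf{15} (2000), 1379--1392.

\bibitem{HHIKTT} G.~Hatayama, K.~Hikami, R.~Inoue, A.~Kuniba, T.~Takagi and
T.~Tokihiro,
\textit{The $A_M^{(1)}$ automata related to crystals of symmetric tensors},
J. Math. Phys. \textbf{42} (2001), 274--308.

\bibitem{HKOTY} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada,
\textit{Scattering rules in soliton cellular automata associated with crystal
bases}, Contemp. Math. \textbf{297} (2002), 151--182.

\bibitem{HKT1} G.~Hatayama, A.~Kuniba and T.~Takagi,
\textit{Soliton cellular automata associated with crystal bases},
Nucl. Phys. B \textbf{577} (2000), 619--645.

\bibitem{HKT2} G.~Hatayama, A.~Kuniba and T.~Takagi,
\textit{Factorization of combinatorial $R$ matrices and associated cellular
automata}, J. Stat. Phys. \textbf{102} (2001), 843--863.

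\bibitem{IMS} T.~Imamura, M.~Mucciconi and T.~Sasamoto,
\textit{Skew RSK dynamics: Greene invariants, affine crystals and
applications to $q$-Whittaker polynomials},
Forum Math. Pi \textbf{11} (2023), e27.

\bibitem{IMSS} T.~Imamura, M.~Mucciconi, T.~Sasamoto and T.~Scrimshaw,
\textit{Skew column RSK dynamics and the box-ball system}, arXiv:2606.17525.

\bibitem{KNTW} S.~Kakei, J.~J.~C.~Nimmo, S.~Tsujimoto and R.~Willox,
\textit{Linearization of the box-ball system: an elementary approach},
arXiv:1709.10195.

\bibitem{KMN} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa, T.~Nakashima
and A.~Nakayashiki, \textit{Affine crystals and vertex models},
Int. J. Mod. Phys. A \textbf{7}, Suppl. 1A (1992), 449--484.

\bibitem{K} M.~Kashiwara,
\textit{Crystal bases of modified quantized enveloping algebra},
Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem{KMOY} M.~Kashiwara, K.~C.~Misra, M.~Okado and D.~Yamada,
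\textit{Perfect crystals for $U_q(D_4^{(3)})$},
J. Algebra \textbf{317} (2007), 392--423; arXiv:math/0610873.

\bibitem{KTT} A.~Kuniba, T.~Takagi and A.~Takenouchi,
\textit{Bethe ansatz and inverse scattering transform in a periodic box-ball
system}, Nucl. Phys. B \textbf{747} (2006), 354--397.

\bibitem{KT} A.~Kuniba and A.~Takenouchi,
\textit{Bethe ansatz at $q=0$ and periodic box-ball systems},
arXiv:nlin/0509001.

\bibitem{LS} X.~Liu and T.~Scrimshaw,
\textit{A uniform approach to soliton cellular automata using rigged
configurations}, Ann. Henri Poincar\'e \textbf{20} (2019), 1175--1215;
arXiv:1706.02443.

\bibitem{S} T.~Scrimshaw,
\textit{A crystal to rigged configuration bijection and the filling map for
type $D_4^{(3)}$}, J. Algebra \textbf{448} (2016), 294--349;
arXiv:1505.05910.

\bibitem{TM} D.~Takahashi and J.~Matsukidaira,
\textit{Box and ball system with a carrier and ultradiscrete modified KdV
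equation}, J. Phys. A \textbf{30} (1997), L733--L739.

\bibitem{TS} D.~Takahashi and J.~Satsuma,
\textit{A soliton cellular automaton},
J. Phys. Soc. Jpn. \textbf{59} (1990), 3514--3519.

\bibitem{Y} D.~Yamada,
\textit{Scattering rule in soliton cellular automaton associated with crystal
base of $U_q(D_4^{(3)})$}, J. Math. Phys. \textbf{48} (2007), 043509;
arXiv:math/0609073.

\bibitem{YYT} D.~Yoshihara, F.~Yura and T.~Tokihiro,
\textit{Fundamental cycle of a periodic box-ball system},
J. Phys. A \textbf{36} (2003), 99--121; arXiv:nlin/0208042.

\end{thebibliography}
\end{document}
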